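\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathbb{W}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}

\title[A Cartan--Helgason theorem for arc spaces]{A Cartan--Helgason theorem for arc spaces of split symmetric spaces}
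\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~17B10; Secondary~17B67, 14E18, 14M27}

\begin{document}

\begin{abstract}
We describe the coordinate ring of the arc space of a split symmetric space of type $A$, $D$ or $E$ as a module over the current algebra.
The layers of its highest weight filtration are the duals of the global Demazure modules of level two, and each of them occurs once.
This extends the Peter--Weyl theorem for current groups to these symmetric spaces.
As applications, we determine the associated graded algebra and prove a Littlewood identity for Demazure characters of level two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symmetric spaces}
Let $G$ be a simply connected simple complex algebraic group, and let $K$ be the fixed subgroup of an involution.
The Cartan--Helgason theorem \cite{Hel70} decomposes the coordinate ring of $X=K\backslash G$.
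When $X$ is split, that is, when the involution is a Chevalley involution, it reads
\[
  \C[X]\simeq\bigoplus_{\lambda}V(2\lambda),
\]
where $\lambda$ runs over the dominant weights.
Its counterpart for the symmetric space $G$ itself is the Peter--Weyl theorem.

Without complete reducibility, such direct sums have to be replaced by filtrations.
In positive characteristic other than $2$, Bao and Song \cite{BaSo24} showed that the coordinate ring of a symmetric space has a good filtration.
Thus, in that setting, dual Weyl modules serve both for groups and for symmetric spaces.

\subsection{Arc spaces}
Complete reducibility also fails for the current group $G[[t]]$ and the current algebra $\g[t]$.
Feigin, Khoroshkin and Makedonskyi \cite{FKM23} proved a Peter--Weyl theorem in this setting.
They showed that the dual of $\C[G[[t]]]$ is filtered by tensor products of two global Weyl modules over their highest weight algebra.
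Their theorem is closely tied to BGG reciprocity for current algebras \cite{ChIo15}.
In type $A$, they also treated arcs of rectangular matrices, and obtained the Cauchy identity for $q$-Whittaker functions as a character identity.
Standard monomial bases for arcs of Pfaffian varieties were constructed by Linshaw and Song \cite{LiSo24}.

The corresponding problem for a symmetric space is to describe the $\g[t]$-module
\[
  R:=\C[K[[t]]\backslash G[[t]]],
\]
the coordinate ring of the arc space of $X$.
We know of no earlier solution for split symmetric spaces of higher rank.
One obstacle is that taking $K[[t]]$-invariants is not an exact functor, so it cannot simply be applied to each layer in \cite{FKM23}.
In fact, the layers of $R$ turn out to be smaller than Weyl modules.
They are governed by the global Demazure modules of Dumanski and Feigin \cite{DuFe19}, which were studied further in \cite{DFF21}.

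\subsection{Results}
We solve the problem for all split symmetric spaces of simply-laced type.
These are the spaces for which $(\g,\kk)$ is one of
\[
  (\mathfrak{sl}_n,\mathfrak{so}_n),\quad
  (\mathfrak{so}_{2n},\mathfrak{so}_n\oplus\mathfrak{so}_n),\quad
  (E_6,\mathfrak{sp}_8),\quad (E_7,\mathfrak{sl}_8),\quad (E_8,\mathfrak{so}_{16}).
\]
For a dominant weight $\nu$, let $R_{\le\nu}$ and $R_{<\nu}$ be the largest $\g[t]$-submodules of $R$ whose weights are all $\le\nu$ and $<\nu$, respectively.
Our main result (Theorem \ref{thm: main} and Corollary \ref{cor: main}) states that $R$ is the sum of the $R_{\le\nu}$, and that
\[
  R_{\le\nu}/R_{<\nu}\simeq
  \begin{cases}
    \D(\lambda)^\vee & \text{if } \nu=2\lambda \text{ for a dominant weight } \lambda,\\
    0 & \text{otherwise}.
  \end{cases}
\]
Here, $\D(\lambda)$ is the global Demazure module of level two and highest weight $2\lambda$, and $\vee$ denotes the graded dual.
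In degree zero, this is the classical theorem.

The proof studies the universal integrable $\g[t]$-module with bounded weights that is generated by a vector killed by $\kk[t]$.
We bound its top layer from above by relations coming from rank one.
This use of the Iwasawa decomposition and of rank one subalgebras goes back to Kostant's branching law \cite{Kos04}.
We bound the layer from below by mapping the module to its analogue for the group.
The presentation of Demazure modules due to Chari and Venkatesh \cite{ChVe15} shows that the two bounds agree.

We then identify the associated graded algebra of $R$ (Proposition \ref{prop: gr}), and express a generating function of multiplicities in Demazure modules as an integral over a compact form of $K$ (Proposition \ref{prop: integral}).
In type $A$, we obtain the identity
\[
  \sum_{\lambda_1\ge\dots\ge\lambda_n\ge0}
  \frac{D_{2\lambda}(x_1,\dots,x_n;q)}{\prod_{i=1}^n(q)_{\lambda_i-\lambda_{i+1}}}
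  =\prod_{1\le a\le b\le n}\ \prod_{s\ge0}\frac1{1-q^sx_ax_b}
\]
for Demazure characters $D_{2\lambda}$ of level two (Theorem \ref{thm: Littlewood}).
At $q=0$, it is Littlewood's formula for the sum of the Schur polynomials with even rows.

Non-split symmetric spaces and non-simply-laced types are not treated here.

\subsection{Organization}
Section \ref{sec: current} collects the facts on Demazure modules that we need.
Section \ref{sec: universal} introduces the universal modules for the symmetric space and for the group.
The main theorem is proved in Section \ref{sec: layers}, and the applications are given in Section \ref{sec: applications}.

\section{Current algebras}\label{sec: current}
This section fixes notation and gives an upper bound for the characters of certain cyclic modules.
Global Demazure modules attain this bound.

\subsection{Lie algebras}
Throughout, $\g=\n^-\oplus\h\oplus\n^+$ is a complex simple Lie algebra of type $A$, $D$ or $E$.
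Its Chevalley generators are $e_i,f_i,h_i$, its simple roots are $\alpha_i$, and its fundamental weights are $\omega_i$, for $i\in I$.
For a positive root $\alpha$, let $h_\alpha$ be its coroot and $f_\alpha$ a root vector of weight $-\alpha$.
Since $\g$ is simply-laced,
\begin{equation}\label{eq: additive}
  h_{\alpha+\beta}=h_\alpha+h_\beta\quad\text{whenever $\alpha$, $\beta$ and $\alpha+\beta$ are positive roots}.
\end{equation}

Let $\Lambda^+$ be the set of dominant weights, and $V(\nu)$ the simple module of highest weight $\nu\in\Lambda^+$.
We write $\mu\le\nu$ if $\nu-\mu$ is a sum of simple roots.
A \emph{lower set} is a finite subset $\Gamma\subset\Lambda^+$ which contains every dominant weight lying below one of its elements.
An example is $\Gamma_\nu:=\{\mu\in\Lambda^+\mid\mu\le\nu\}$.

Let $x\mapsto x^\top$ be the anti-automorphism of $\g$ which exchanges $e_i$ with $f_i$ and fixes $\h$ pointwise.
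Set
\[
  \kk:=\{x\in\g\mid x^\top=-x\},\qquad \p:=\{x\in\g\mid x^\top=x\}.
\]
Then we have the Iwasawa decomposition
\begin{equation}\label{eq: Iwasawa}
  \g=\n^-\oplus\h\oplus\kk .
\end{equation}

\subsection{Graded modules}
For a subspace $\mathfrak a\subset\g$, set $\mathfrak a[t]:=\mathfrak a\otimes\C[t]$, and write $xt^s$ for $x\otimes t^s$.
The algebras
\[
  \U:=U(\g[t]),\qquad \HH:=U(\h[t])
\]
are graded by the degree in $t$.
We extend $\top$ to an anti-automorphism of $\U$ by $(xt^s)^\top=x^\top t^s$.

A graded $\g[t]$-module $M=\bigoplus_{n\ge0}M^{(n)}$ is called \emph{admissible} if every $M^{(n)}$ is finite-dimensional.
Its weight spaces are denoted by $M_\mu$, and we set
\[
  \ch M:=\sum_{n}q^n\ch M^{(n)},\qquad [M:V(\mu)]_q:=\sum_nq^n[M^{(n)}:V(\mu)].
\]
Inequalities between characters are understood coefficientwise.
Let $M^\vee:=\bigoplus_n(M^{(n)})^*$, with the action $(x\phi)(m):=\phi(x^\top m)$.
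It has the same graded character as $M$, and $xt^s$ lowers its degree by $s$.

For an indeterminate $z$ of degree $1$, let $M[z]$ be the admissible module $M\otimes\C[z]$ on which $xt^s$ acts as $x(t+z)^s$.
This action commutes with multiplication by $z$.

Finally, set $(q)_m:=\prod_{s=1}^m(1-q^s)$, and $(q)_\lambda:=\prod_{i\in I}(q)_{\lambda(h_i)}$ for $\lambda\in\Lambda^+$.

\subsection{Demazure modules}
Let $\lambda\in\Lambda^+$.
Let $L(\Xi)$ be the integrable highest weight module of level one over the affinization of $\g$ which has an extremal vector of $\h$-weight $\lambda$.
For $\ell\ge1$, the Demazure module $D(\ell,\ell\lambda)$ is the $\g[t]$-submodule of $L(\ell\Xi)$ generated by an extremal vector of $\h$-weight $\ell\lambda$.
It is finite-dimensional and graded, with its generator placed in degree $0$.
The generator is killed by $\n^+[t]$ and by $t\h[t]$.

The Cartan embedding $L(2\Xi)\subset L(\Xi)\otimes L(\Xi)$ sends extremal vectors to tensor squares of extremal vectors.
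Hence it gives an embedding
\begin{equation}\label{eq: Cartan}
  D(2,2\lambda)\hookrightarrow D(1,\lambda)\otimes D(1,\lambda)
\end{equation}
which sends the generator to the tensor square of the generator.

We will use the following two results.

\begin{thm}[{\cite[Theorem 1]{FoLi06}}]\label{thm: FL}
As $\g$-modules, $D(2,2\lambda)\simeq\bigotimes_{i\in I}D(2,2\omega_i)^{\otimes\lambda(h_i)}$.
\end{thm}

\begin{thm}[{\cite[Theorem 2]{ChVe15}}]\label{thm: CV}
The module $D(2,2\lambda)$ is generated by a vector $w$ subject to the defining relations
\begin{gather}
  \n^+[t]w=0,\qquad ht^sw=2\delta_{s,0}\lambda(h)w,\qquad f_i^{2\lambda(h_i)+1}w=0,\label{eq: local Weyl}\\
  f_\alpha t^{\lambda(h_\alpha)}w=0,\label{eq: Demazure}
\end{gather}
for $h\in\h$, $s\ge0$, $i\in I$ and all positive roots $\alpha$.
\end{thm}

\begin{lem}\label{lem: simple roots}
In Theorem \ref{thm: CV}, it suffices to impose \eqref{eq: Demazure} for the simple roots.
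\end{lem}

\begin{proof}
A non-simple positive root has the form $\alpha+\beta$ for positive roots $\alpha$ and $\beta$.
By \eqref{eq: additive}, the element $f_{\alpha+\beta}t^{\lambda(h_{\alpha+\beta})}$ is a scalar multiple of $[f_\alpha t^{\lambda(h_\alpha)},f_\beta t^{\lambda(h_\beta)}]$.
The assertion follows by induction on the height.
\end{proof}

\subsection{Global Demazure modules}\label{subsec: global}
In this subsection, we fix $\lambda\in\Lambda^+$ and put $m_i:=\lambda(h_i)$.
Take indeterminates $z_{i,a}$ for $i\in I$ and $1\le a\le m_i$, and let $\C[\mathbf z]$ be the polynomial ring in them.
Set
\[
  \A_\lambda:=\bigotimes_{i\in I}\C[z_{i,1},\dots,z_{i,m_i}]^{S_{m_i}} .
\]
Its Hilbert series is $1/(q)_\lambda$.
Define a surjective homomorphism of graded algebras by
\[
  \pi_\lambda\colon\HH\to\A_\lambda;\qquad h_it^s\mapsto2\sum_{a=1}^{m_i}z_{i,a}^s\quad(s\ge0).
\]

\begin{defi}[\cite{DuFe19,DFF21}]
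The \emph{global Demazure module} $\D(\lambda)$ of level two is the $\g[t]$-submodule of
\[
  \bigotimes_{i\in I}\bigotimes_{a=1}^{m_i}D(2,2\omega_i)[z_{i,a}]
\]
generated by the tensor product $v_\lambda$ of the generators of the modules $D(2,2\omega_i)$.
\end{defi}

We have $xv_\lambda=\pi_\lambda(x)v_\lambda$ for $x\in\HH$.
Therefore multiplication by $\A_\lambda$ preserves $\D(\lambda)$.

Let $\HH_i:=U(\C h_i[t])$.
For $0\le k\le m_i$, choose $p_{i,k}\in\HH_i$, homogeneous of degree $k$ and with $p_{i,0}=1$, such that
\[
  \sum_{k=0}^{m_i}\pi_\lambda(p_{i,k})y^{m_i-k}=\prod_{a=1}^{m_i}(y-z_{i,a}).
\]
Set
\[
  r_i:=\sum_{k=0}^{m_i}(f_it^{m_i-k})\,p_{i,k}\in\U .
\]

\begin{defi}
A vector $v$ of degree $0$ in an admissible module is said to be \emph{of type $\lambda$} if
\begin{enumerate}
  \item[(R1)] $\n^+[t]v=0$;
  \item[(R2)] $(\ker\pi_\lambda)v=0$;
  \item[(R3)] $r_ixv=0$ for all $i\in I$ and $x\in\HH$.
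\end{enumerate}
\end{defi}

By (R2), such a vector has weight $2\lambda$.

\begin{lem}\label{lem: type}
The vector $v_\lambda$ is of type $\lambda$.
\end{lem}

\begin{proof}
Conditions (R1) and (R2) are clear.
By \eqref{eq: Demazure}, the element $f_it^s$ kills the generator of $D(2,2\omega_j)$ unless $j=i$ and $s=0$.
Hence
\[
  f_it^sv_\lambda=\sum_{a=1}^{m_i}z_{i,a}^s\,f_i^{(a)}v_\lambda,
\]
where $f_i^{(a)}$ denotes $f_i$ acting on the tensor factor indexed by $(i,a)$.
For $x\in\HH$, it follows that
\[
  r_ixv_\lambda=\pi_\lambda(x)\sum_{a=1}^{m_i}\prod_{b=1}^{m_i}(z_{i,a}-z_{i,b})\,f_i^{(a)}v_\lambda=0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem: upper bound}
Let $N$ be an admissible module generated by a vector $v$ of type $\lambda$.
For $j\ge0$, set $N^j:=\sum_{n\ge j}\U\HH^{(n)}v$.
Then $N^j/N^{j+1}$ is a quotient of the direct sum of $\dim\A_\lambda^{(j)}$ copies of $D(2,2\lambda)$, each shifted by $j$ in degree.
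In particular,
\[
  \ch N\le\frac{\ch D(2,2\lambda)}{(q)_\lambda}.
\]
\end{lem}

\begin{proof}
By (R2), we have $\dim\HH^{(j)}v\le\dim\A_\lambda^{(j)}$.
Let $x\in\HH^{(j)}$, and let $w$ be the image of $xv$ in $N^j/N^{j+1}$.
It has weight $2\lambda$, and it is killed by $t\h[t]$.
It is also killed by $\n^+[t]$, since $\h[t]$ normalizes $\n^+[t]$.
As $w$ lies in a finite-dimensional $\g$-module, it satisfies all of \eqref{eq: local Weyl}.
Moreover, (R3) gives
\[
  f_it^{m_i}xv=-\sum_{k=1}^{m_i}(f_it^{m_i-k})p_{i,k}xv\in N^{j+1}.
\]
By Lemma \ref{lem: simple roots}, the module $\U w$ is a quotient of $D(2,2\lambda)$.
This proves the first assertion.
The second follows because $N^0=N$ and $N^j$ is concentrated in degrees $\ge j$.
\end{proof}

The next statement is known \cite{DuFe19,DFF21}.
We include the short proof.

\begin{prop}\label{prop: free}
The module $\D(\lambda)$ is free over $\A_\lambda$, and its fibre at the origin is $D(2,2\lambda)$.
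In particular, $\ch\D(\lambda)=\ch D(2,2\lambda)/(q)_\lambda$.
\end{prop}

\begin{proof}
Put $d:=\dim D(2,2\lambda)$.
In the notation of Lemma \ref{lem: upper bound} with $N=\D(\lambda)$, the fibre at the origin is $N^0/N^1$.
It is therefore a quotient of $D(2,2\lambda)$.
By the graded Nakayama lemma, there is a surjection $\A_\lambda^{d}\to\D(\lambda)$.

Specialize the $z_{i,a}$ to pairwise distinct complex numbers $c_{i,a}$.
The factor indexed by $(i,a)$ is then killed by $\g\otimes(t-c_{i,a})^n\C[t]$ for large $n$.
By the Chinese remainder theorem, the specialized tensor product is generated by the image of $v_\lambda$.
Its dimension is $d$ by Theorem \ref{thm: FL}.
So the fibres of $\D(\lambda)$ have dimension at least $d$ on a dense subset of $\operatorname{Spec}\A_\lambda$.
Every element in the kernel of $\A_\lambda^d\to\D(\lambda)$ vanishes on this subset, and hence is zero.
\end{proof}

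\section{Universal modules}\label{sec: universal}
We now pass from functions on the arc space to cyclic modules.
We also put the Peter--Weyl theorem for current groups in the form that we need.

\subsection{Arc spaces}
Let $G$ be the simply connected group with Lie algebra $\g$, and let $K$ be the fixed subgroup of the involution integrating $x\mapsto-x^\top$.
The group $K$ is connected \cite{Ste68}, and its Lie algebra is $\kk$.
Set $X:=K\backslash G$.
Since $G\to X$ is a $K$-torsor, the $n$-th jet scheme of $X$ is the quotient of $G(\C[t]/t^{n+1})$ by $K(\C[t]/t^{n+1})$.
Thus the coordinate ring of the arc space of $X$ is the ring
\[
  R=\C[G[[t]]]^{K[[t]]}
\]
of left invariants.
It is graded by loop rotation, with $R^{(0)}=\C[X]$.
Right translation gives a locally finite action of $\g[t]$ on $R$ by derivations, and $xt^s$ lowers the degree by $s$.

For a lower set $\Gamma$, let $R_\Gamma$ be the largest $\g[t]$-submodule of $R$ all of whose simple $\g$-constituents have highest weights in $\Gamma$.
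By local finiteness, $R$ is the union of the $R_\Gamma$.
The modules in the introduction are
\[
  R_{\le\nu}=R_{\Gamma_\nu},\qquad R_{<\nu}=R_{\Gamma_\nu\setminus\{\nu\}}.
\]

\subsection{Universal spherical modules}
For a lower set $\Gamma$, let $J_\Gamma\subset U(\g)$ be the annihilator of $\bigoplus_{\mu\in\Gamma}V(\mu)$.
We have $U(\g)/J_\Gamma\simeq\prod_{\mu\in\Gamma}\operatorname{End}V(\mu)$ and $J_\Gamma^\top=J_\Gamma$.
Set
\[
  Q_\Gamma:=\U/\U J_\Gamma\U,\qquad P_\Gamma:=\U/(\U J_\Gamma\U+\U\kk[t]).
\]
Both are admissible, because $\U=U(\g)U(t\g[t])$.
Let $u\in P_\Gamma$ be the image of $1$, and let $u_\mu$ be its component of weight $\mu$.

The module $P_\Gamma$ has the following universal property.
Let $M$ be an admissible module whose simple $\g$-constituents have highest weights in $\Gamma$, and let $u'\in M^{(0)}$ be killed by $\kk[t]$.
Then there is a unique homomorphism $P_\Gamma\to M$ sending $u$ to $u'$.

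\begin{prop}\label{prop: duality}
There are isomorphisms $R_\Gamma\simeq P_\Gamma^\vee$ of graded $\g[t]$-modules, compatible with inclusions of lower sets.
\end{prop}

\begin{proof}
For $f\in\C[G[[t]]]$ and $y\in\U$, set $\langle f,y\rangle:=(y^\top f)(1)$.
Then $\langle xf,y\rangle=\langle f,x^\top y\rangle$ for $x\in\g[t]$.
The function $f$ is determined by $\langle f,\cdot\rangle$, since it is a regular function on the connected group $G(\C[t]/t^{n})$ for some $n$.

Left and right derivatives commute with each other, and they agree up to sign at the identity.
As $K$ is connected, it follows that $f\in R$ if and only if $\langle f,\U\kk[t]\rangle=0$.
Also, $J_\Gamma\U f=0$ if and only if $\langle f,\U J_\Gamma\U\rangle=0$.
Thus the pairing gives an injective homomorphism $R_\Gamma\to P_\Gamma^\vee$.

Conversely, let $\phi\in P_\Gamma^\vee$.
The module $\U\phi$ is finite-dimensional.
On it, $t\g[t]$ acts nilpotently and $t^n\g[t]$ acts as zero for large $n$.
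Hence it integrates to $G[[t]]$.
The matrix coefficient $f(g):=(g\phi)(u)$ satisfies $\langle f,y\rangle=\phi(yu)$.
So $f$ lies in $R_\Gamma$ and is mapped to $\phi$.
\end{proof}

Let $\nu$ be a maximal element of $\Gamma$.
We define the \emph{layer}
\[
  L_\Gamma(\nu):=\ker(P_\Gamma\to P_{\Gamma\setminus\{\nu\}}).
\]
By Proposition \ref{prop: duality},
\begin{equation}\label{eq: dual layer}
  R_\Gamma/R_{\Gamma\setminus\{\nu\}}\simeq L_\Gamma(\nu)^\vee .
\end{equation}

\begin{lem}\label{lem: cyclic}
We have $L_\Gamma(\nu)=\U u_\nu$ and $\n^+[t]u_\nu=0$.
\end{lem}

\begin{proof}
By the maximality of $\nu$, the module $P_\Gamma$ has no weight greater than $\nu$.
This gives the second assertion.
It also shows that the weight space $(P_\Gamma)_\nu$ generates the $V(\nu)$-isotypic component as a $\g$-module.
Hence it generates $L_\Gamma(\nu)$ as a $\g[t]$-module.

By \eqref{eq: Iwasawa} and the PBW theorem,
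\[
  P_\Gamma=U(\n^-[t])\HH u=\sum_\mu U(\n^-[t])\HH u_\mu .
\]
Only terms with $\mu\ge\nu$, that is, with $\mu=\nu$, contribute to the weight $\nu$.
Thus $(P_\Gamma)_\nu=\HH u_\nu$.
\end{proof}

\subsection{The group case}
For $\lambda\in\Lambda^+$, the global Weyl module $\W(\lambda)$ is generated by a vector $w_\lambda$ of weight $\lambda$, with defining relations
\[
  \n^+[t]w_\lambda=0,\qquad f_i^{\lambda(h_i)+1}w_\lambda=0\quad(i\in I).
\]
An element $x\in\HH$ acts on it by the $\g[t]$-endomorphism $yw_\lambda\mapsto yxw_\lambda$ for $y\in\U$.
For a left module $M$, let $M^\top$ be the right module obtained by twisting with $\top$.
Set
\[
  B(\lambda):=\W(\lambda)\otimes_{\HH}\W(\lambda)^\top .
\]
It is a graded $\U$-bimodule.

\begin{thm}[{\cite[Theorem A]{FKM23}}]\label{thm: FKM}
The dual of $\C[G[[t]]]$ has a filtration with associated graded bimodule $\bigoplus_{\lambda\in\Lambda^+}B(\lambda)$.
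In particular, for $\mu,\mu'\in\Lambda^+$,
\begin{equation}\label{eq: FKM}
  \sum_{\lambda\in\Lambda^+}[B(\lambda):V(\mu)\otimes V(\mu')^\top]_q=[S(t\g[t])\otimes V(\mu'):V(\mu)]_q .
\end{equation}
\end{thm}

The right-hand side of \eqref{eq: FKM} comes from the decomposition of $G[[t]]$ as the semidirect product of $G$ and $\exp(t\g[[t]])$.

The space $Q_\Gamma$ is a graded algebra to which $\top$ descends.
Let $1_\mu\in Q_\Gamma^{(0)}$ be the projector onto the weight $\mu$.
It lies in the image of $U(\h)$.
Suppose that $\lambda$ is maximal in $\Gamma$.
Then $1_\lambda$ satisfies the defining relations of $\W(\lambda)$, commutes with $\HH$, and is fixed by $\top$.
Since $\top$ fixes $\HH$ pointwise, we get a surjection of bimodules
\begin{equation}\label{eq: B to Q}
  B(\lambda)\to Q_\Gamma1_\lambda Q_\Gamma;\qquad yw_\lambda\otimes y'w_\lambda\mapsto y\,1_\lambda\,y'^\top .
\end{equation}

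\begin{prop}\label{prop: group}
The map \eqref{eq: B to Q} is an isomorphism.
\end{prop}

\begin{proof}
Enumerate $\Lambda^+=\{\lambda_1,\lambda_2,\dots\}$ so that each $\Gamma^j:=\{\lambda_1,\dots,\lambda_j\}$ is a lower set, and so that $(\Gamma^j,\lambda_j)=(\Gamma,\lambda)$ for some $j$.
The ideal $J_{\Gamma^{j-1}}/J_{\Gamma^j}\simeq\operatorname{End}V(\lambda_j)$ is generated by $1_{\lambda_j}$.
So the kernel of $Q_{\Gamma^j}\to Q_{\Gamma^{j-1}}$ is $Q_{\Gamma^j}1_{\lambda_j}Q_{\Gamma^j}$.

Fix $\mu$, $\mu'$ and a degree $n$.
For large $j$, the modules $Q_{\Gamma^j}\otimes_{U(\g)}V(\mu')$ and $\U\otimes_{U(\g)}V(\mu')$ agree in degrees $\le n$.
The latter is isomorphic to $S(t\g[t])\otimes V(\mu')$ as a graded $\g$-module.
Therefore
\[
  \sum_j[Q_{\Gamma^j}1_{\lambda_j}Q_{\Gamma^j}:V(\mu)\otimes V(\mu')^\top]_q=[S(t\g[t])\otimes V(\mu'):V(\mu)]_q .
\]
All coefficients of this series are finite.
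Comparison with \eqref{eq: FKM} shows that none of the surjections $B(\lambda_j)\to Q_{\Gamma^j}1_{\lambda_j}Q_{\Gamma^j}$ has a kernel.
\end{proof}

\section{The layers}\label{sec: layers}
We first compute the layers for $\mathfrak{sl}_2$.
This gives relations for $u_\nu$ in any rank.
Proposition \ref{prop: group} will then show that there are no others.

\subsection{Rank one}
In this subsection, $\g=\mathfrak{sl}_2$, and we identify weights with integers.
The map $Kg\mapsto g^\top g$ identifies $X$ with the variety of matrices
$A=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ such that $ac-b^2=1$.
The action on functions is $(gf)(A)=f(g^\top Ag)$.

Write $a(t)=\sum_sa_st^s$, and similarly for $b(t)$ and $c(t)$.
Then $R$ is the quotient of the polynomial ring in the $a_s,b_s,c_s$ by the coefficients of $a(t)c(t)-b(t)^2-1$.
These generators have weights $2$, $0$ and $-2$, respectively.
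They span a submodule isomorphic to $V(2)[z]^\vee$, where $t\g[t]$ acts on $V(2)$ as zero.
Let $F_d\subset R$ be the image of the polynomials of total degree at most $d$, and set $F_{-1}:=0$.

Let $\overline R=\bigoplus_{d}\overline R_d$ be the quotient of the same polynomial ring by the coefficients of $a(t)c(t)-b(t)^2$, graded by total degree.
The cone $ac=b^2$ is a hypersurface with rational singularities.
By Musta\c t\u a's theorem \cite[Theorem 0.1 and Section 1]{Mus01}, all its jet schemes are irreducible and reduced.
Hence $\overline R$ is a domain.

\begin{lem}\label{lem: socle}
Every nonzero submodule of $\overline R_d$ contains a nonzero vector of weight $2d$.
\end{lem}

\begin{proof}
Such a submodule contains a nonzero finite-dimensional submodule, on which the operators $et^s$ commute and are nilpotent.
So it contains a vector $f\ne0$ killed by all of them.

As $\overline R$ is a domain, it embeds into
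\[
  \overline R[a_0^{-1}]=\C[a_0^{\pm1},a_1,a_2,\dots;y_0,y_1,\dots],
  \qquad\text{where }\sum_sy_st^s:=b(t)/a(t).
\]
The derivation $et^s$ kills $a(t)$ and sends $b(t)$ to $t^sa(t)$.
It is therefore equal to $\partial/\partial y_s$.
Thus $f$ is a function of the $a_s$ alone.
Being homogeneous of total degree $d$, it has weight $2d$.
\end{proof}

\begin{lem}\label{lem: filtration}
We have $R_{\le2m}=F_m$ for all $m\ge0$.
\end{lem}

\begin{proof}
First, we show that the natural surjection $\overline R_d\to F_d/F_{d-1}$ is injective.
Otherwise, Lemma \ref{lem: socle} gives a nonzero vector of weight $2d$ in its kernel.
This vector is a nonzero polynomial in the $a_s$.
It is nonzero in $R$, since $a(t)$ can be any invertible power series.
But $F_{d-1}$ does not have the weight $2d$, which is a contradiction.

Clearly $F_m\subset R_{\le2m}$.
If $f\in F_d\setminus F_{d-1}$, then Lemma \ref{lem: socle} shows that $\U f$ has the weight $2d$.
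So $f\in R_{\le2m}$ forces $d\le m$.
\end{proof}

\begin{prop}\label{prop: rank one}
Let $n\ge0$, and consider $u_n\in P_{\Gamma_n}$.
If $n$ is odd, then $u_n=0$.
If $n=2m$, then $u_n$ is of type $m\omega$, where $\omega$ is the fundamental weight.
\end{prop}

\begin{proof}
All weights of $R$ are even, so $P_{\Gamma_n}=0$ for odd $n$.

Let $n=2m$.
By \eqref{eq: dual layer} and Lemma \ref{lem: filtration}, the module $L_{\Gamma_n}(n)^\vee$ is isomorphic to $F_m/F_{m-1}$.
The latter is a quotient of $(V(2)[z]^\vee)^{\otimes m}$.
Dualizing, we obtain a degree preserving embedding
\[
  L_{\Gamma_n}(n)\hookrightarrow V(2)[z_1]\otimes\dots\otimes V(2)[z_m].
\]
Since $D(2,2\omega)=V(2)$, the target is the tensor product in the definition of $\D(m\omega)$.
Its subspace of degree $0$ and weight $2m$ is spanned by $v_{m\omega}$.
So $u_n$ is mapped to a multiple of $v_{m\omega}$, and Lemma \ref{lem: type} applies.
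\end{proof}

\subsection{Relations in higher rank}
We return to an arbitrary $\g$ of type $A$, $D$ or $E$.

\begin{prop}\label{prop: relations}
Let $\nu$ be a maximal element of a lower set $\Gamma$, and consider $u_\nu\in P_\Gamma$.
If $\nu\notin2\Lambda^+$, then $u_\nu=0$.
If $\nu=2\lambda$, then $u_\nu$ is of type $\lambda$.
\end{prop}

\begin{proof}
Fix $i\in I$, put $n:=\nu(h_i)$, and let $\mathfrak s_i\simeq\mathfrak{sl}_2$ be spanned by $e_i,h_i,f_i$.
Grouping the weights into cosets of $\Z\alpha_i$ decomposes $P_\Gamma$ as a direct sum of $\mathfrak s_i[t]$-modules.
Consider the summand
\[
  M:=\bigoplus_{k\in\Z}(P_\Gamma)_{\nu+k\alpha_i}.
\]
By the maximality of $\nu$, the eigenvalues of $h_i$ on $M$ lie in $\{n,n-2,n-4,\dots\}$.
The component $u'$ of $u$ in $M$ is killed by every $(e_i-f_i)t^s$, because $u$ is.

By the universal property, there is an $\mathfrak s_i[t]$-homomorphism from the rank one module $P_{\Gamma_n}$ to $M$ which sends its generator to $u'$.
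It sends $u_n$ to $u_\nu$.
If $n$ is odd, then Proposition \ref{prop: rank one} gives $u_\nu=0$.
This proves the first assertion.

Now let $\nu=2\lambda$.
For every $i\in I$, the same proposition gives
\begin{equation}\label{eq: rank one relations}
  (\HH_i\cap\ker\pi_\lambda)u_\nu=0,\qquad r_i\HH_iu_\nu=0 .
\end{equation}
Condition (R1) holds by Lemma \ref{lem: cyclic}.
The map $\pi_\lambda$ is the tensor product of its restrictions to the algebras $\HH_i$.
So its kernel is generated by the subspaces $\HH_i\cap\ker\pi_\lambda$, and (R2) follows from \eqref{eq: rank one relations}.

Finally, we have $\HH=\HH_i\otimes U((\ker\alpha_i)[t])$, and the second factor commutes with $\mathfrak s_i[t]$.
For $x\in\HH_i$ and $x'\in U((\ker\alpha_i)[t])$, this gives
\[
  r_ixx'u_\nu=x'r_ixu_\nu=0 .
\]
Hence (R3) holds as well.
\end{proof}

\subsection{The main theorem}

\begin{prop}\label{prop: lower bound}
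Let $\lambda\in\Lambda^+$, and let $\Gamma$ be a lower set in which $2\lambda$ is maximal.
Then there is a surjection $L_\Gamma(2\lambda)\to\D(\lambda)$ sending $u_{2\lambda}$ to $v_\lambda$.
\end{prop}

\begin{proof}
Put $Q:=Q_{\Gamma_\lambda}$.
Define a new left action of $\g[t]$ on $Q$ by
\[
  x\star y:=xy+yx^\top\qquad(x\in\g[t],\ y\in Q).
\]
For this action, $1_\mu Q1_{\mu'}$ has weight $\mu+\mu'$.
Thus $(Q,\star)$ is an admissible module whose weights are all $\le2\lambda$.
The unit $1=\sum_\mu1_\mu$ is killed by $\kk[t]$, and its component of weight $2\lambda$ is $1_\lambda$.

The universal property gives a homomorphism $P_\Gamma\to(Q,\star)$ sending $u_{2\lambda}$ to $1_\lambda$.
By Lemma \ref{lem: cyclic}, it maps $L_\Gamma(2\lambda)$ into $Q1_\lambda Q$.
Proposition \ref{prop: group} identifies $(Q1_\lambda Q,\star)$ with $\W(\lambda)\otimes_\HH\W(\lambda)$, on which $\g[t]$ acts diagonally.
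We have thus obtained a homomorphism
\begin{equation}\label{eq: to Weyl}
  L_\Gamma(2\lambda)\to\W(\lambda)\otimes_\HH\W(\lambda);\qquad u_{2\lambda}\mapsto w_\lambda\otimes w_\lambda .
\end{equation}

In the notation of Subsection \ref{subsec: global}, let
\[
  E:=\bigotimes_{i\in I}\bigotimes_{a=1}^{m_i}D(1,\omega_i)[z_{i,a}],
\]
and let $\epsilon\in E$ be the tensor product of the generators.
There is a homomorphism $\varphi\colon\W(\lambda)\to E$ with $\varphi(w_\lambda)=\epsilon$.
Each element of $\HH$ acts on $\epsilon$ as multiplication by an element of $\C[\mathbf z]$.
Therefore $\varphi\otimes\varphi$ induces a homomorphism
\begin{equation}\label{eq: to Demazure}
  \W(\lambda)\otimes_\HH\W(\lambda)\to E\otimes_{\C[\mathbf z]}E
  \simeq\bigotimes_{i,a}\bigl(D(1,\omega_i)\otimes D(1,\omega_i)\bigr)[z_{i,a}].
\end{equation}
By \eqref{eq: Cartan}, the submodule of the target generated by $\epsilon\otimes\epsilon$ is $\D(\lambda)$.
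The composite of \eqref{eq: to Weyl} and \eqref{eq: to Demazure} is the required map.
\end{proof}

\begin{thm}\label{thm: main}
Let $\nu$ be a maximal element of a lower set $\Gamma$.
Then, as graded $\g[t]$-modules,
\[
  L_\Gamma(\nu)\simeq
  \begin{cases}
    \D(\lambda)&\text{if }\nu=2\lambda\text{ with }\lambda\in\Lambda^+,\\
    0&\text{otherwise}.
  \end{cases}
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem: cyclic}, the layer is generated by $u_\nu$.
If $\nu\notin2\Lambda^+$, then this vector is zero by Proposition \ref{prop: relations}.

Let $\nu=2\lambda$.
Proposition \ref{prop: relations}, Lemma \ref{lem: upper bound} and Proposition \ref{prop: free} give
\[
  \ch L_\Gamma(2\lambda)\le\frac{\ch D(2,2\lambda)}{(q)_\lambda}=\ch\D(\lambda).
\]
So the surjection in Proposition \ref{prop: lower bound} is an isomorphism.
\end{proof}

\begin{cor}\label{cor: main}
For every lower set $\Gamma$, we have $R_\Gamma=\sum_{\nu\in\Gamma}R_{\le\nu}$.
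The quotient $R_{\le\nu}/R_{<\nu}$ is isomorphic to $\D(\lambda)^\vee$ if $\nu=2\lambda$ with $\lambda\in\Lambda^+$, and is zero otherwise.
\end{cor}

\begin{proof}
The second assertion follows from Theorem \ref{thm: main} and \eqref{eq: dual layer}.

Let $\nu$ be maximal in $\Gamma$.
Since $R_{\le\nu}\cap R_{\Gamma\setminus\{\nu\}}=R_{<\nu}$, the natural map
\[
  R_{\le\nu}/R_{<\nu}\to R_\Gamma/R_{\Gamma\setminus\{\nu\}}
\]
is injective.
The two sides have the same character by Theorem \ref{thm: main}, so it is bijective.
The first assertion follows by induction on the size of $\Gamma$.
\end{proof}

\begin{rem}
The hypothesis that $\g$ is simply-laced is used in the upper bound, through Lemma \ref{lem: simple roots} and the forms of Theorems \ref{thm: FL} and \ref{thm: CV} stated above.
The hypothesis that $X$ is split is used in \eqref{eq: Iwasawa}, in the reduction to $\mathfrak{sl}_2$, and in the action $\star$.
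\end{rem}

\section{Applications}\label{sec: applications}
We deduce the multiplicative structure of the layers and two character identities.

\subsection{The associated graded algebra}
Since $\g[t]$ acts by derivations, we have
\[
  R_{\le\nu}R_{\le\nu'}\subset R_{\le\nu+\nu'},\qquad R_{\le\nu}R_{<\nu'}\subset R_{<\nu+\nu'}.
\]
So the spaces $\gr_\lambda R:=R_{\le2\lambda}/R_{<2\lambda}$ form an algebra $\gr R$ graded by $\Lambda^+$.
On the other hand, the definition of the global Demazure modules gives embeddings
\begin{equation}\label{eq: coproduct}
  \D(\lambda+\mu)\hookrightarrow\D(\lambda)\otimes\D(\mu);\qquad v_{\lambda+\mu}\mapsto v_\lambda\otimes v_\mu .
\end{equation}

\begin{prop}\label{prop: gr}
The algebra $\gr R$ is isomorphic to $\bigoplus_{\lambda\in\Lambda^+}\D(\lambda)^\vee$, with multiplication dual to \eqref{eq: coproduct}.
In particular, it is generated by the spaces $\gr_{\omega_i}R$ for $i\in I$.
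\end{prop}

\begin{proof}
By Corollary \ref{cor: main}, there is a highest weight vector $\Delta_i\in\C[X]$ of weight $2\omega_i$.
The product $\Delta_\lambda:=\prod_i\Delta_i^{\lambda(h_i)}$ is a nonzero element of $R_{\le2\lambda}$ of weight $2\lambda$.
So its image in $\gr_\lambda R$ is nonzero.
Normalize the isomorphism $\gr_\lambda R\simeq\D(\lambda)^\vee$ so that this image takes the value $1$ on $v_\lambda$.

The dual of the multiplication is a degree preserving homomorphism $\D(\lambda+\mu)\to\D(\lambda)\otimes\D(\mu)$.
For reasons of weight and degree, it sends $v_{\lambda+\mu}$ to a multiple of $v_\lambda\otimes v_\mu$.
The multiple is $1$, because $\Delta_\lambda\Delta_\mu=\Delta_{\lambda+\mu}$.
Thus it is the map \eqref{eq: coproduct}.
As this map is injective, the multiplication is surjective.
\end{proof}

\subsection{An integral formula}
Let $K_c$ be a maximal compact subgroup of $K$, with Haar probability measure $dk$.
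Let $\chi_\mu$ be the character of $V(\mu)$.

\begin{prop}\label{prop: integral}
For every $\mu\in\Lambda^+$,
\[
  \sum_{\lambda\in\Lambda^+}\frac{[D(2,2\lambda):V(\mu)]_q}{(q)_\lambda}
  =\int_{K_c}\frac{\chi_\mu(k)\,dk}{\prod_{s\ge1}\det(1-q^s\operatorname{Ad}(k)|_{\p})}.
\]
\end{prop}

\begin{proof}
By Theorem \ref{thm: main} and Proposition \ref{prop: free}, the left-hand side is the graded multiplicity of $V(\mu)$ in $R$.

Every element of $G[[t]]$ can be written uniquely as $\exp(x)\exp(y)g$ with $x\in t\kk[[t]]$, $y\in t\p[[t]]$ and $g\in G$.
Hence, as graded $G$-modules,
\[
  R\simeq\bigl(S(t\p[t])\otimes\C[G]\bigr)^K,
\]
where we identify $\p$ with its dual by the Killing form.
The restrictions of $V(\mu)$ and $V(\mu)^*$ to $K$ are isomorphic, since the Chevalley involution exchanges these modules.
By the classical Peter--Weyl theorem, the graded multiplicity of $V(\mu)$ in $R$ is therefore the Hilbert series of $(S(t\p[t])\otimes V(\mu))^K$.
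This is the integral on the right-hand side.
\end{proof}

\subsection{Symmetric matrices}
Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ be a partition, and set $\lambda_{n+1}:=0$.
Let $D_{2\lambda}(x_1,\dots,x_n;q)$ be the graded character of the Demazure module of level two over $\mathfrak{sl}_n[t]$ with highest weight $2\sum_{i<n}(\lambda_i-\lambda_{i+1})\omega_i$.
We write it as a homogeneous symmetric polynomial of degree $2|\lambda|$ in $x_1,\dots,x_n$.

\begin{thm}\label{thm: Littlewood}
For every $n\ge1$,
\[
  \sum_{\lambda_1\ge\dots\ge\lambda_n\ge0}
  \frac{D_{2\lambda}(x_1,\dots,x_n;q)}{\prod_{i=1}^n(q)_{\lambda_i-\lambda_{i+1}}}
  =\prod_{1\le a\le b\le n}\ \prod_{s\ge0}\frac1{1-q^sx_ax_b}.
\]
\end{thm}

\begin{proof}
Take $G=SL_{n+1}$, and identify partitions with at most $n$ parts with its dominant weights.
Then $X$ is the variety of symmetric matrices $A$ of determinant $1$, and $(gf)(A)=f(g^\top Ag)$.
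Let $\mathfrak l\oplus\mathfrak u$ be the standard parabolic subalgebra obtained by omitting $\alpha_n$, with $\mathfrak l\simeq\mathfrak{gl}_n$ and $\mathfrak u\subset\n^+$.

Let $S\subset R$ be the subalgebra generated by the Taylor coefficients of the entries $A_{ab}$ with $a\le b\le n$.
These coefficients are algebraically independent, because every invertible symmetric $n\times n$ matrix over $\C[[t]]$ is the upper left corner of an arc of $X$.
Hence $\ch S$ is the right-hand side of the identity.
The algebra $S$ is stable under $\mathfrak l[t]$ and is killed by $\mathfrak u[t]$.

For a module $M$ with highest weight $2\lambda$, let $M^{\mathrm{top}}$ be the sum of its weight spaces with weights in $2\lambda+\sum_{i<n}\Z\alpha_i$.
We claim that, for every lower set $\Gamma$ in which $2\lambda$ is maximal, the image of $S\cap R_\Gamma$ in $R_\Gamma/R_{\Gamma\setminus\{2\lambda\}}\simeq\gr_\lambda R$ is $(\gr_\lambda R)^{\mathrm{top}}$.

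By the PBW theorem, $\D(\lambda)=\D(\lambda)^{\mathrm{top}}\oplus\mathfrak u^\top[t]\D(\lambda)$.
So the $\mathfrak u[t]$-invariants of $\D(\lambda)^\vee$ form its top.
This gives one inclusion.

For the other, note that $D(2,2\omega_i)=V(2\omega_i)$ in type $A$, by Theorem \ref{thm: CV}.
Let $\Delta_i\in\C[X]$ be the leading principal minor of size $i\le n$.
Taking Taylor coefficients of the functions in $U(\g)\Delta_i\simeq V(2\omega_i)$ gives a homomorphism
\[
  V(2\omega_i)[z]^\vee\to R_{\le2\omega_i}.
\]
Its composite with the projection to $\gr_{\omega_i}R$ is injective in degree zero.
Since $V(2\omega_i)[z]$ is generated in degree zero, the composite is injective.
It is then bijective by comparison of characters.
The top of the source is sent to the span of the Taylor coefficients of the functions in $U(\mathfrak l)\Delta_i$, and these lie in $S$.
By Proposition \ref{prop: gr}, the space $(\gr_\lambda R)^{\mathrm{top}}$ is spanned by products of elements of the spaces $(\gr_{\omega_i}R)^{\mathrm{top}}$.
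This proves the claim.

The claim and Proposition \ref{prop: free} give
\[
  \ch S=\sum_\lambda\frac{\ch D(2,2\lambda)^{\mathrm{top}}}{(q)_\lambda}.
\]
The space $D(2,2\lambda)^{\mathrm{top}}$ is generated over $\mathfrak{sl}_n[t]$ by the highest weight vector.
By Theorem \ref{thm: CV}, it is a quotient of the Demazure module defining $D_{2\lambda}$.
Theorem \ref{thm: FL}, applied to $\mathfrak{sl}_{n+1}$ and to $\mathfrak{sl}_n$, shows that the two have the same dimension.
Thus its character is $D_{2\lambda}(x_1,\dots,x_n;q)$, and the identity follows.
\end{proof}

\begin{rem}
The specialization $D_{2\lambda}(x;0)$ is the Schur polynomial $s_{2\lambda}(x)$.
So Theorem \ref{thm: Littlewood} reduces at $q=0$ to Littlewood's identity
\[
  \sum_\lambda s_{2\lambda}(x)=\prod_{a\le b}(1-x_ax_b)^{-1};
\]
see \cite[Chapter I, Section 5]{Mac95}.
\end{rem}

\end{document}
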